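\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{#1}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title{Optimal Berry--Esseen Bounds for Multivariate\\ M-Estimators with Nonsmooth Losses}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a Berry--Esseen bound of order $n^{-1/2}$, uniform over convex sets, for M-estimators of a parameter of any fixed dimension whose losses need not be differentiable. The losses may be convex, semiconcave, or differences of convex functions. Smoothness is required only after averaging, and the moment condition is of third order. The same bound holds for estimating equations with discontinuous scores. Earlier general bounds of this order required a smooth loss or a scalar parameter. The proof controls the oscillation of one-sided derivatives by second differences of the mean loss. It then replaces the estimator by a random signed measure of total mass one, whose expectation is computed by a local limit theorem. As applications, we obtain the rate $n^{-1/2}$ for regression quantiles under a third moment, for $k$-means, and for Fr\'echet means on compact manifolds when the support may meet the cut locus.
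\end{abstract}

\section{Introduction}

An M-estimator minimizes an empirical average of random losses. In many standard examples the losses have kinks. This is the case for regression quantiles~\cite{KB}, for $k$-means, and for Fr\'echet means on manifolds with a cut locus. Kinks do not prevent asymptotic normality. Huber~\cite{Huber} proved a central limit theorem for estimating equations in which the scores may be discontinuous, provided their expected local oscillation is small. Pollard~\cite{Pollard} treated $k$-means, Haberman~\cite{Haberman} and Niemiro~\cite{Niemiro} treated general convex losses, and Hotz, Le, and Wood~\cite{HLW} treated Fr\'echet means on compact manifolds.

Less is known about the accuracy of these limit theorems. For smooth losses, Pfanzagl~\cite{Pf71,Pf73} obtained the classical Berry--Esseen rate $n^{-1/2}$. Bentkus, Bloznelis, and G\"otze~\cite{BBG} reached this rate for nonsmooth losses when the parameter is a scalar. For a vector parameter, Paulauskas~\cite{Paulauskas} obtained the rate $n^{-1/4}(\log n)^{3/4}$ under a third moment and a stochastic differentiability condition; see the discussion in~\cite[Section~3.1]{SZ}. Shao and Zhang~\cite{SZ} proved the rate $n^{-1/2}$ for twice differentiable losses. For scores that are only Lipschitz, they proved the rate $n^{-1/2+1/(2p-2)}$ under $p\geq3$ moments and $n^{-1/2}\log n$ under exponential moments. Their inequality for nonlinear statistics has recently been refined by Cai, Yang, and Zhang~\cite{CYZ}.

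Such inequalities compare the estimator with its linearization and pay for the size of the remainder. When the score jumps, the normalized remainder is already of order $n^{-1/4}$ for the sample median~\cite{Kiefer}. For a scalar parameter and a convex loss one can avoid this cost, since the position of the minimizer relative to a point is determined by the sign of a sum of independent variables. That relation has no direct counterpart for vectors. Results specific to linear regression indicate that $n^{-1/4}$ is nevertheless not the true rate: De Angelis, Hall, and Young~\cite{DHY} gave Edgeworth expansions for least absolute deviations, and Portnoy~\cite{Portnoy} obtained $n^{-1/2}$ up to logarithmic factors for regression quantiles. Does the rate $n^{-1/2}$ hold in every dimension without smoothness of the individual losses? To our knowledge this has been open even for uniformly Lipschitz convex losses with a smooth mean.

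We show that it does. Let $x_n$ be the estimator, let $H$ be the Hessian of the mean loss at its minimizer $0\in\R^m$, and let $\Sigma$ be the covariance of the score. Theorem~\ref{thm:M} gives
\[
\sup_{A\text{ convex}}\left|\PP(\sqrt n\,x_n\in A)-\mathcal N(0,H^{-1}\Sigma H^{-1})(A)\right|\leq\frac C{\sqrt n}
\]
for convex losses. For differences of convex functions, the same bound holds up to the probability that $x_n$ leaves a fixed neighborhood of $0$. Theorem~\ref{thm:Z} extends the result to estimating equations under an oscillation condition of Huber's type. Even for Lipschitz scores with three moments, it improves the rate $n^{-1/4}$ of~\cite{SZ} to $n^{-1/2}$.

Our starting point is an idea of Nakabayashi~\cite{Nak}, who used it to prove a central limit theorem for the gradient of the Fr\'echet function. The one-sided derivatives of a convex function lie between two difference quotients. The gap between these quotients is a nonnegative second difference, so its $L^1$ norm is determined by the mean function alone. Moreover, the left and right empirical derivatives enclose zero at a minimizer. We use these observations with a bracket whose mean width is linear in the radius. This makes them effective at the scale $1/n$, which is the resolution needed for a Berry--Esseen bound.

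The second ingredient replaces linearization. We smooth the sum of the scores at this scale, obtain a map $\Gamma\colon\R^m\to\R^m$, and consider
\[
\nu(dx)=\kappa(\Gamma(x))\det D\Gamma(x)\,dx
\]
for a fixed probability density $\kappa$. The total mass of $\nu$ is the degree of $\Gamma$, which is one however many roots there are. The oscillation bound confines $\nu$ to distances of order $1/n$ from the estimator. On the other hand, each term of the determinant involves at most $m$ observations, so $\E\nu$ can be computed from a local limit theorem for the other observations. Related Kac--Rice formulas for the density of smooth M-estimators appear in Skovgaard~\cite{Skovgaard}, Jensen and Wood~\cite{JW}, and Almudevar, Field, and Robinson~\cite{AFR}. Here the Jacobian does not concentrate, and we keep its sign in order to write the error in its mean as a divergence.

Section~\ref{sec:main} contains the assumptions and the two theorems. Section~\ref{sec:onesided} deduces Theorem~\ref{thm:M} from Theorem~\ref{thm:Z}. Section~\ref{sec:regularized} constructs $\Gamma$ and proves the probabilistic estimates, and Section~\ref{sec:degree} uses them to prove Theorem~\ref{thm:Z}. The applications are in Section~\ref{sec:examples}.

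\section{Setting and main results}\label{sec:main}

Let $X,X_1,X_2,\ldots$ be independent and identically distributed in a Polish space $Q$. All given functions are Borel. Suprema over the parameter are then universally measurable, and we work with completed measures. We write $B_s(x)$ for an open ball in $\R^m$, $B_s=B_s(0)$, $\|\cdot\|$ for the operator norm, and $\varphi_V$ for the density of $\mathcal N(0,V)$. For a random vector $Y$, put
\[
\Delta(Y,V)\coloneqq\sup\left\{\Big|\PP(Y\in A)-\int_A\varphi_V\Big| : A\subset\R^m\text{ Borel and convex}\right\}.
\]

Fix $r\in(0,1]$, $K\geq1$, a sub-$\sigma$-algebra $\mathcal G$ of the Borel sets of $Q$, and $\mathcal G$-measurable functions $L\geq1$ and $M\geq0$. Inside expectations, $L$ and $M$ stand for $L(X)$ and $M(X)$, and $\E[\,\cdot\mid\mathcal G]$ denotes conditioning on $X^{-1}\mathcal G$. Given losses $\rho_q\colon B_r\to\R$, $q\in Q$, set
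\[
f(x)\coloneqq\E[\rho_X(x)-\rho_X(0)],\qquad
f_n(x)\coloneqq\frac1n\sum_{i=1}^n\big(\rho_{X_i}(x)-\rho_{X_i}(0)\big).
\]
Our hypotheses are as follows.

\begin{enumerate}[label=\textup{(A\arabic*)},leftmargin=*]
\item \textbf{Moments.} $\E[L^3+LM]\leq K$.
\item \textbf{Convex decomposition.} For every $q$, we have $\rho_q=\psi_q^+-\psi_q^-$, where $\psi_q^\pm$ are convex and $L(q)$-Lipschitz on $B_r$.
\item \textbf{Regularity in the mean.} With $\psi_q\coloneqq\psi_q^++\psi_q^-$, whenever $x\pm v\in B_r$,
\[
\E\big[\psi_X(x+v)+\psi_X(x-v)-2\psi_X(x)\mid\mathcal G\big]\leq M|v|^2\qquad\text{a.s.}
\]
\item \textbf{Nondegeneracy.} There is a matrix $H$ with $\|H\|,\|H^{-1}\|\leq K$ such that
\[
|\nabla f(x)-Hx|\leq K|x|^2\quad\text{on }B_r,\qquad
\Sigma\coloneqq\Cov(\nabla\rho_X(0))\succeq K^{-1}\mathrm{Id}.
\]
\end{enumerate}
The gradients in (A4) exist by Lemma~\ref{lem:onesided}.

\begin{remark}\label{rem:assumptions}
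\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item A convex loss has $\psi_q^-=0$. For a semiconvex or semiconcave loss, one of $\psi_q^\pm$ can be taken to be a multiple of $|x|^2$.
\item Suppose the losses are all semiconvex or all semiconcave, and Lipschitz, with constants independent of $q$. Take $\mathcal G$ trivial. Then \textup{(A1)--(A4)} hold for some $r$ and $K$ whenever $f$ is $C^{2,1}$ near $0$, $\nabla f(0)=0$, and $\nabla^2f(0)$ and $\Sigma$ are nonsingular.
\item In regression, $\mathcal G$ is generated by the covariates. No Cram\'er condition is imposed, so the score may take values in a lattice.
\end{enumerate}
\end{remark}

\begin{theorem}\label{thm:M}
Assume \textup{(A1)--(A4)} and put $V=H^{-1}\Sigma(H^{-1})^{\mathsf T}$. There are $r_0\in(0,r)$ and $C<\infty$, depending only on $m,r,K$, such that the following hold for every $n\geq1$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
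\item Let $x_n$ be a random vector, and let $E_n$ be an event on which $x_n$ lies in $B_{r_0}$ and is a local minimizer of $f_n$. Then
\begin{equation}\label{eq:main}
\Delta(\sqrt n\,x_n,V)\leq Cn^{-1/2}+\PP(E_n^c).
\end{equation}
\item Suppose that each $\rho_q$ is defined and convex on $\R^m$, and that $x_n$ is a measurable choice of a minimizer of $f_n$ whenever one exists. Then $\Delta(\sqrt n\,x_n,V)\leq Cn^{-1/2}$.
\end{enumerate}
\end{theorem}

The second theorem concerns scores $g_q\colon B_r\to\R^m$ that need not be gradients. Put
\[
h(x)\coloneqq\E g_X(x),\qquad
\omega_q(x,\delta)\coloneqq\sup\{|g_q(y)-g_q(y')| : y,y'\in B_\delta(x)\cap B_r\}.
\]
We replace (A2)--(A4) by two conditions.
\begin{enumerate}[label=\textup{(Z\arabic*)},leftmargin=*]
\item \textbf{Oscillation.} We have $|g_q|\leq L(q)$. For every $x\in B_r$ and $\delta>0$,
\[
\E[\omega_X(x,\delta)\mid\mathcal G]\leq M\delta\qquad\text{a.s.}
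\]
\item \textbf{Nondegeneracy.} Assumption (A4) holds with $h$ in place of $\nabla f$ and with $\Sigma\coloneqq\Cov(g_X(0))$.
\end{enumerate}
A discontinuous equation need not have an exact solution. We call $x\in B_r$ an \emph{approximate root} if
\begin{equation}\label{eq:root}
\Big|\sum_{i=1}^ng_{X_i}(x)\Big|\leq K\Big(1+\sum_{i=1}^n\omega_{X_i}(x,1/n)\Big).
\end{equation}

\begin{theorem}\label{thm:Z}
Assume \textup{(A1)}, \textup{(Z1)}, and \textup{(Z2)}, and put $V=H^{-1}\Sigma(H^{-1})^{\mathsf T}$. There are $r_0\in(0,r)$ and $C<\infty$, depending only on $m,r,K$, such that \eqref{eq:main} holds for every $n\geq1$, every random vector $x_n$, and every event $E_n$ on which $x_n$ is an approximate root in $B_{r_0}$.
\end{theorem}

\begin{remark}
The loss $\rho_q(x)=|x|^2/2-\langle x,q\rangle$ gives the sample mean. Hence neither the rate $n^{-1/2}$ nor the order three of the moment of $L$ can be improved. The constant $C$ depends on the dimension. Unlike~\cite{SZ}, we do not quantify this dependence.
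\end{remark}

\section{One-sided derivatives and approximate roots}\label{sec:onesided}

Assume (A1)--(A3). Write $D\rho_q(x;v)$ for the one-sided derivative in the direction $v$, and define
\[
g_q(x)\coloneqq\big(D\rho_q(x;e_1),\ldots,D\rho_q(x;e_m)\big).
\]
This map is jointly Borel, being a limit of difference quotients, and $|g_q|\leq2\sqrt m\,L(q)$. The following lemma adapts~\cite[Sections~3 and~4]{Nak}. The linear dependence on $\delta$ comes from using convexity in all coordinates at once.

\begin{lemma}\label{lem:onesided}
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item For each $x\in B_r$, the loss $\rho_X$ is almost surely differentiable at $x$, and $f$ is differentiable at $x$ with $\nabla f(x)=\E g_X(x)$.
\item For $x\in B_{r/2}$ and $\delta>0$, we have $\E[\omega_X(x,\delta)\mid\mathcal G]\leq C(M+L)\delta$, where $C=C(m,r)$.
\item At every local minimizer $x$ of $f_n$,
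\[
\Big|\sum_ig_{X_i}(x)\Big|\leq\sqrt m\sum_i\lim_{\delta\downarrow0}\omega_{X_i}(x,\delta).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $u$ be convex on $B_r$, put $s=2\sqrt m\,\delta$, and suppose that $x\pm se_j\in B_r$ for all $j$. Take $y\in B_\delta(x)$ and subgradients $p\in\partial u(x)$ and $p'\in\partial u(y)$ with $p'\neq p$. The function $b(v)=u(x+v)-u(x)-\langle p,v\rangle$ is convex and nonnegative. At $v=y-x+\delta(p'-p)/|p'-p|$, the subgradient inequality gives $b(v)\geq\delta|p'-p|$. Since $|v|\leq2\delta$, this point lies in the convex hull of the points $\pm se_j$. Thus $b(v)\leq\sum_j(b(se_j)+b(-se_j))$, and
\begin{equation}\label{eq:bracket}
|p'-p|\leq\frac1\delta\sum_{j=1}^m\big(u(x+se_j)+u(x-se_j)-2u(x)\big).
\end{equation}
For $u=\psi_X^\pm$, the right side has conditional expectation at most $4m^2M\delta$ by (A3).

Taking $y=x$ and $\delta\downarrow0$ shows that $\partial\psi_X^\pm(x)$ are almost surely singletons. This gives differentiability of $\rho_X$ at $x$, and dominated convergence completes the proof of (i).

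A right partial derivative of a convex function is a coordinate of some subgradient. Hence \eqref{eq:bracket} proves (ii) when $s\leq r/2$. For larger $s$, use $\omega_q\leq4\sqrt m\,L(q)$.

At a local minimizer, $\sum_iD\rho_{X_i}(x;\pm e_j)\geq0$. Therefore
\[
0\leq\sum_iD\rho_{X_i}(x;e_j)\leq\sum_i\big(D\rho_{X_i}(x;e_j)+D\rho_{X_i}(x;-e_j)\big).
\]
For a difference of convex functions, $-D\rho_q(x;-e_j)=\lim_{t\downarrow0}D\rho_q(x-te_j;e_j)$. Each summand on the right is thus at most $\omega_{X_i}(x,\delta)$ for every $\delta>0$, which gives (iii).
\end{proof}

The term $\PP(E_n^c)$ will be handled by a standard estimate.

\begin{lemma}\label{lem:ulln}
Let $\Theta$ be a compact metric space, and let $\phi_q\colon\Theta\to\R$ be $L(q)$-Lipschitz with $|\phi_q|\leq L(q)$, where $\E L^2\leq K$. For every $\eta>0$,
\[
\PP\Big(\sup_\Theta\Big|\frac1n\sum_{i=1}^n\phi_{X_i}-\E\phi_X\Big|\geq\eta\Big)\leq\frac{C(\eta,\Theta,K)}n.
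\]
\end{lemma}

\begin{proof}
Take a finite net of mesh $\eta/(4K+2)$. By Chebyshev's inequality, with probability at least $1-C/n$, the deviation is less than $\eta/2$ on the net and $n^{-1}\sum_iL(X_i)\leq K+1$. On this event the deviation is $(2K+1)$-Lipschitz, so it is less than $\eta$ everywhere.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:M}, given Theorem~\ref{thm:Z}]
Restrict $g_q$ to $B_{r/2}$. By Lemma~\ref{lem:onesided}, conditions (A1), (Z1), and (Z2) hold with $2\sqrt m\,L$ and $C(M+L)$ in place of $L$ and $M$, and with a larger $K$. Local minimizers in $B_{r/2}$ are approximate roots. This proves (i).

In (ii), $H$ is the second derivative at $0$ of a convex function. It is therefore symmetric and positive semidefinite, so $H\succeq K^{-1}\mathrm{Id}$. Put $r_1=\min\{r_0/2,1/(2K^2)\}$. Integrating (A4) gives $f\geq r_1^2/(3K)$ on $\partial B_{r_1}$. By Lemma~\ref{lem:ulln}, with probability at least $1-C/n$ we have $f_n>0=f_n(0)$ on this sphere. Convexity then implies that minimizers exist and that all of them lie in $B_{r_1}$. Now apply (i).
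\end{proof}

\section{The regularized estimating equation}\label{sec:regularized}

In this section and the next, (A1), (Z1), and (Z2) are in force. Constants $c,C>0$ depend only on $m,r,K$. Since $\Delta\leq1$, we may assume that $n$ exceeds a constant of this kind.

Replace $g$ by $H^{-1}g$, $L$ by the least power of two that is at least $KL$, and $M$ by $1+KM$. After enlarging $K$, the hypotheses and \eqref{eq:root} are preserved, and
\[
H=\mathrm{Id},\qquad V=\Sigma,\qquad M\geq1,\qquad L\in\{1,2,4,\ldots\}.
\]
As $L$ takes countably many values, (Z1) also applies when $\delta$ is a function of $L$. Write $L_i=L(X_i)$, $M_i=M(X_i)$, $\mathcal G_i=X_i^{-1}\mathcal G$, and $\ell_i=\min\{L_i,\sqrt n\}$.

\subsection{Truncation and smoothing}

Let $0<r_0\leq\min\{r/2,1/(8K)\}$, and let $\Pi$ be the nearest-point projection onto $\overline{B_{r_0}}$. Fix a smooth probability density $\chi$ with compact support in $B_1$. For $x\in\R^m$, define
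\begin{align*}
\tilde g_i(x)&\coloneqq\one_{\{L_i\leq\sqrt n\}}\int g_{X_i}\big(\Pi(x+L_iv/n)\big)\chi(v)\,dv,
&\xi_i(x)&\coloneqq\tilde g_i(x)-\E\tilde g_i(x),\\
\omega_i(x,\delta)&\coloneqq\one_{\{L_i\leq\sqrt n\}}\,\omega_{X_i}(\Pi x,\delta),
&a_i(x)&\coloneqq\|D\xi_i(x)\|.
\end{align*}
Each observation is smoothed at its own scale $L_i/n$. This gives a deterministic bound on $a_i$, which removes the need for higher moments. For $S\subset[n]\coloneqq\{1,\ldots,n\}$, put
\[
\xi_S\coloneqq\sum_{i\in S}\xi_i,\qquad
\Omega_S(x)\coloneqq\sum_{i\in S}\omega_i(x,L_i/n),\qquad
\Gamma(x)\coloneqq nx+\xi_{[n]}(x).
\]
The maps $\xi_i$ are smooth. For fixed $n$, they and each of their derivatives are bounded by deterministic constants. Since $\Pi$ is $1$-Lipschitz,
\begin{equation}\label{eq:osc}
|\tilde g_i(y)-\tilde g_i(x)|\leq\omega_i(x,|y-x|+L_i/n),\qquad
\omega_i(y,\delta)\leq\omega_i(x,|y-x|+\delta).
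\end{equation}

\begin{lemma}\label{lem:basic}
Let $\Sigma_x=\Cov(\xi_1(x))$. With $C$ independent of $r_0$, for all $x$ and $\delta$,
\begin{gather}
|\xi_i(x)|+\omega_i(x,\delta)\leq C\ell_i,\qquad a_i(x)\leq Cn,\qquad\E[a_i(x)\mid\mathcal G_i]\leq CM_i,\label{eq:basic}\\
\|\Sigma_x-\Sigma\|\leq C(|\Pi x|+n^{-1/2}).\label{eq:cov}
\end{gather}
\end{lemma}

\begin{proof}
The first bound follows from $|\tilde g_i|\leq\ell_i$ and $\omega_i\leq2\ell_i$. Differentiating the kernel and using $\int\nabla\chi=0$ gives
\[
\|D\tilde g_i(x)\|\leq C\frac n{L_i}\,\omega_i(x,L_i/n).
\]
The right side is at most $Cn$, and its conditional expectation is at most $CM_i$. Since $M_i\geq1$, centering preserves both bounds. Finally,
\[
|\tilde g_1(x)-g_{X_1}(0)|\leq\omega_1(0,|\Pi x|+n^{-1/2})+L_1\one_{\{L_1>\sqrt n\}}.
\]
Thus $\E[L_1|\tilde g_1(x)-g_{X_1}(0)|]\leq K(|\Pi x|+n^{-1/2})$. Both vectors are bounded by $L_1$, so \eqref{eq:cov} follows.
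\end{proof}

We now fix $r_0$ small enough that $\Sigma_x\succeq(2K)^{-1}\mathrm{Id}$ for all $x\in\R^m$ and all large $n$. Let $x_n$ and $E_n$ be as in Theorem~\ref{thm:Z}.

\begin{lemma}\label{lem:xstar}
There is a random vector $x^*$ with $\PP(x^*\neq x_n)\leq\PP(E_n^c)+Kn^{-1/2}$ such that, for every outcome and every $x\in\R^m$,
\begin{equation}\label{eq:xstar}
|\Gamma(x^*)|\leq2K\big(1+\Omega_{[n]}(x^*)\big)+4Kn|x|^2+\frac n4|x^*-x|.
\end{equation}
\end{lemma}

\begin{proof}
Let $E_n'=E_n\cap\{\max_iL_i\leq\sqrt n\}$, and note that $n\PP(L>\sqrt n)\leq Kn^{-1/2}$. Since $\xi_{[n]}$ is bounded and continuous, the zero set of $\Gamma$ is compact, and it is nonempty by Brouwer's theorem. Outside $E_n'$, let $x^*$ be its lexicographically first point. Then \eqref{eq:xstar} is trivial there.

On $E_n'$, put $x^*=x_n$. For $y\in B_{r_0}$,
\[
\Gamma(y)=\sum_ig_{X_i}(y)+\sum_i\big(\tilde g_i(y)-g_{X_i}(y)\big)+n\big(y-h(y)\big)+n\big(h(y)-\E\tilde g_1(y)\big).
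\]
The last three terms have norms at most $\Omega_{[n]}(y)$, $Kn|y|^2$, and $n\E[L\one_{\{L>\sqrt n\}}]+\E[LM]\leq K$. Together with \eqref{eq:root}, this gives
\[
|\Gamma(x^*)|\leq2K\big(1+\Omega_{[n]}(x^*)\big)+Kn|x^*|^2.
\]
If $|x^*|\leq2|x|$, then $K|x^*|^2\leq4K|x|^2$. Otherwise $|x^*|\leq2|x^*-x|$, and $K|x^*|^2\leq2Kr_0|x^*-x|\leq|x^*-x|/4$.
\end{proof}

\subsection{A local limit theorem}

We use the classical devices of truncation at $\sqrt n$ and of test functions with compactly supported Fourier transform; see~\cite{BR,Stone}. The latter make a Cram\'er condition unnecessary.

\begin{lemma}\label{lem:llt}
There is $t_0=t_0(m,r,K)>0$ with the following property. Let $\vartheta$ be a Schwartz function whose Fourier transform is supported in $B_{t_0}$, and let $k\geq0$. For $S\subset[n]$ with $N=|S|\geq n/4$ and all $x,v\in\R^m$,
\[
\Big|\E\,\vartheta(v+\xi_S(x))-\varphi_{N\Sigma_x}(v)\int\vartheta\Big|\leq C_{\vartheta,k}\,n^{-(m+1)/2}\Big(1+\frac{|v|}{\sqrt n}\Big)^{-k}.
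\]
\end{lemma}

\begin{proof}
For $s\in\mathbb C^m$, put
\[
\Phi(s)=\E\exp\big(is^{\mathsf T}\xi_1(x)/\sqrt n\big),\qquad
\Phi_0(s)=\exp\big(-Ns^{\mathsf T}\Sigma_xs/(2n)\big).
\]
Suppose that $|\operatorname{Im}s|\leq1$ and $|s|\leq2t_0\sqrt n$. Since $|\xi_1|\leq C\sqrt n$ and $\E|\xi_1|^3\leq C$, Taylor's formula gives
\[
\big|\Phi(s)-1+s^{\mathsf T}\Sigma_xs/(2n)\big|\leq C|s|^3n^{-3/2}.
\]
For small $t_0$ we can take logarithms and obtain $\Phi^N=\Phi_0e^R$, where
\[
|R(s)|\leq C|s|^3n^{-1/2}\leq2Ct_0|s|^2.
\]
In the same region, $|\Phi_0(s)|\leq Ce^{-c|s|^2}$. Using $|e^R-1|\leq|R|e^{|R|}$ and decreasing $t_0$, we get
\[
|\Phi(s)^N-\Phi_0(s)|\leq Cn^{-1/2}e^{-c|s|^2}.
\]
By Cauchy's estimates, each derivative of $\Phi^N-\Phi_0$ satisfies a bound of this form at real points with $|s|\leq t_0\sqrt n$. The same is therefore true on all of $\R^m$ for
\[
\Psi(s)=\hat\vartheta(s/\sqrt n)\big(\Phi(s)^N-\Phi_0(s)\big)+\big(\hat\vartheta(s/\sqrt n)-\hat\vartheta(0)\big)\Phi_0(s)
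\]
and its derivatives. By Fourier inversion, the difference in the statement equals
\[
(2\pi)^{-m}n^{-m/2}\int\Psi(s)e^{i\langle s,v\rangle/\sqrt n}\,ds.
\]
Repeated integration by parts gives the bound.
\end{proof}

Fix a Schwartz probability density $\kappa$ whose Fourier transform is supported in $B_{t_0}$. For instance, normalize the squared modulus of the Fourier transform of a nonzero smooth function supported in $B_{t_0/2}$. The lemma also applies to $\kappa_1(y)\coloneqq(1+|y|^2)\kappa(y)\geq\kappa(y)$. Hence, for $|S|\geq n/4$,
\begin{equation}\label{eq:upper}
\E\,\kappa_1(v+\xi_S(x))\leq Cn^{-m/2}\big(1+|v|/\sqrt n\big)^{-m-5}.
\end{equation}

\subsection{Increments at the scale $1/n$}

Put $\varepsilon=1/(48K)$. For $S\subset[n]$, define
\[
U_S(x)\coloneqq\sup_{y\in\R^m}\big(|\xi_S(y)-\xi_S(x)|+\Omega_S(y)-\varepsilon n|y-x|\big),\qquad
W_S(x)\coloneqq e^{|\xi_S(x)|/\sqrt n}.
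\]
The variable $U_S(x)$ is finite and nonnegative. The next lemma says that the drift of $\Gamma$ dominates its random increments beyond distances of order $1/n$.

\begin{lemma}\label{lem:U}
For all $S\subset[n]$ and $x,x'\in\R^m$, we have $\E[W_S(x')U_S(x)]\leq C$.
\end{lemma}

\begin{proof}
Write $W=W_S(x')$. All sums over $i$ run over $S$.

\step{Step 1. Weighted moment inequalities.}
For variables of the form $Y_i=Y(X_i)$, we show that $\E W\leq C$ and
\begin{equation}\label{eq:weighted}
\E\Big[W\sum_i|Y_i|\Big]\leq Cn\E|Y_1|,\qquad
\E\Big[W\Big|\sum_i(Y_i-\E Y_i)\Big|^4\Big]\leq C\big((n\E|Y_1|^2)^2+n\E|Y_1|^4\big).
\end{equation}
For $\lambda\in\{-1,1\}^m$, put $p_i=\exp(\langle\lambda,\xi_i(x')\rangle/\sqrt n)$. Then $W\leq\sum_\lambda\prod_ip_i$. By \eqref{eq:basic},
\[
p_i\leq C,\qquad1\leq\E p_i\leq1+C/n,\qquad\operatorname{Var}p_i\leq C/n.
\]
Thus $\prod_ip_i$ is at most a constant times the probability density $\prod_i(p_i/\E p_i)$. Under the corresponding measure, the $X_i$ are independent, and their marginal densities with respect to the original law are at most $C$. By the Cauchy--Schwarz inequality, the mean of $Y_i$ changes by at most $C(\E|Y_1|^2/n)^{1/2}$. The usual first and fourth moment bounds for independent sums now give \eqref{eq:weighted}.

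\step{Step 2. Reduction to finite nets.}
Put $\gamma=\varepsilon/(12K)$. For $R\in\{1,2,4,\ldots\}$, choose a net $\mathcal N_R$ of mesh $\gamma R/n$ in $\overline{B_{R/n}(x)}$ with at most $(3/\gamma)^m$ points. For $b\in\mathcal N_R$, set
\begin{gather*}
Y_i=\one_{\{L_i\leq R\}}\big(\tilde g_i(b)-\tilde g_i(x)\big),\qquad
Y_i'=\one_{\{L_i\leq R\}}\,\omega_i\Big(b,\frac{\gamma R+L_i}n\Big),\qquad
Y_i''=\omega_i\Big(x,\frac{2L_i}n\Big),\\
Z_{R,b}=\Big|\sum_i(Y_i-\E Y_i)\Big|+2\Big|\sum_i(Y_i'-\E Y_i')\Big|.
\end{gather*}
The variables $Y_i''$ do not depend on $R$ or $b$. By (Z1),
\[
n\E Y_1'\leq K(\gamma R+1),\qquad n\E Y_1''\leq2K.
\]

Given $y$, take the least such $R$ with $R\geq n|y-x|$, and take $b\in\mathcal N_R$ with $|y-b|\leq\gamma R/n$. Apply \eqref{eq:osc} separately for $L_i\leq R$ and for $L_i>R$. This shows that $|\tilde g_i(y)-\tilde g_i(x)-Y_i|$ and $\omega_i(y,L_i/n)$ are both at most $Y_i'+Y_i''$. Consequently,
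\begin{align*}
|\xi_S(y)-\xi_S(x)|+\Omega_S(y)
&\leq Z_{R,b}+3n\E Y_1'+n\E Y_1''+2\sum_iY_i''\\
&\leq Z_{R,b}+\frac{\varepsilon R}4+5K+2\sum_iY_i''.
\end{align*}
We have $\varepsilon n|y-x|\geq\varepsilon R/2-1$, and $z-t\leq z^4/t^3$ for $z\geq0$ and $t>0$. Taking $t=\varepsilon R/4$ yields
\begin{equation}\label{eq:Ubound}
U_S(x)\leq C+2\sum_iY_i''+C\sum_R\sum_{b\in\mathcal N_R}R^{-3}Z_{R,b}^4.
\end{equation}

\step{Step 3. Summation over scales.}
Both $|Y_i|$ and $Y_i'$ are bounded by $\one_{\{L_i\leq R\}}\omega_i(x,3R/n)$, which is at most $2L_i$. Hence, for $j=2,4$,
\[
n\E|Y_1|^j+n\E|Y_1'|^j\leq CR\,\E\big[ML^{j-1}\one_{\{L\leq R\}}\big].
\]
By \eqref{eq:weighted},
\[
R^{-3}\E[WZ_{R,b}^4]\leq CR^{-1}+CR^{-2}\E\big[ML^3\one_{\{L\leq R\}}\big].
\]
The sum of the right side over dyadic $R$ is at most $C(1+\E[ML])$. The other terms in \eqref{eq:Ubound} have bounded weighted expectation by Step~1.
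\end{proof}

\section{Proof of the Berry--Esseen bound}\label{sec:degree}

\subsection{A signed measure of mass one}

Define the random signed measure
\[
\nu(dx)\coloneqq\kappa(\Gamma(x))\det D\Gamma(x)\,dx.
\]
We use Piola's identity: the rows of the cofactor matrix of the Jacobian of a smooth map are divergence free. For $\Gamma_s(x)=nx+s\xi_{[n]}(x)$, it gives
\[
\partial_s\big[\kappa(\Gamma_s)\det D\Gamma_s\big]=\dv\big[\kappa(\Gamma_s)\operatorname{adj}(D\Gamma_s)\,\xi_{[n]}\big].
\]
The field on the right decays rapidly at infinity. Integrating over $x\in\R^m$ and $s\in[0,1]$ gives the degree formula
\begin{equation}\label{eq:degree}
\nu(\R^m)=\int\kappa(nx)n^m\,dx=1.
\end{equation}

To expand the determinant, put $\xi_0(x)=nx$ and $a_0=n$. For $\ii=(i_1,\ldots,i_m)\in\{0,\ldots,n\}^m$, let $T_\ii$ be the Jacobian determinant of the map whose $j$th coordinate is the $j$th coordinate of $\xi_{i_j}$. Let $I=I(\ii)$ be the set of nonzero entries of $\ii$, and let $\Lambda_I=\max_{i\in I}\ell_i$, with $\Lambda_\varnothing=1$. Multilinearity, Hadamard's inequality, and $a_i\leq Cn$ give
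\[
\det D\Gamma=\sum_\ii T_\ii,\qquad|T_\ii|\leq\prod_{j=1}^ma_{i_j}\leq Cn^{m-|I|}\prod_{i\in I}a_i.
\]
There are at most $Cn^s$ tuples with $|I|=s$. Put $\tau(t)=\E[M\one_{\{L\geq t\}}]$, so that $\int_0^\infty\tau\leq K$ and $\tau\geq1$ on $[0,1]$. By independence, \eqref{eq:basic}, and a union bound over $I$,
\begin{equation}\label{eq:tuples}
\sum_\ii\E\big[|T_\ii(x)|\one_{\{\Lambda_I\geq t\}}\big]\leq Cn^m\tau(t),\qquad
\sum_\ii\E\big[|T_\ii(x)|\Lambda_I\big]\leq Cn^m.
\end{equation}
The second bound is the integral of the first over $t$.

Finally, set $w(x)=(1+\sqrt n|x|)^{-m-1}$. The boundary of a convex body $A$ has area at most $CR^{m-1}$ inside $B_R$. Hence
\begin{equation}\label{eq:w}
\int_{\R^m}w\leq Cn^{-m/2},\qquad\int_{\partial A}w\,d\mathcal H^{m-1}\leq Cn^{-(m-1)/2}.
\end{equation}
Until the final proof of this section, $A$ is a compact convex body with smooth boundary.

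\subsection{The expectation of the signed measure}

\begin{proposition}\label{prop:mean}
We have $\big|\E\nu(A)-\int_{\sqrt nA}\varphi_\Sigma\big|\leq Cn^{-1/2}$.
\end{proposition}

\begin{proof}
\step{Step 1. Separation of the kernel from the Jacobian.}
Fix $x$ and $\ii$, and condition on $(X_i)_{i\in I}$. This fixes $T_\ii(x)$ and $\xi_I(x)$, and $|\xi_I(x)|\leq C\Lambda_I\leq C\sqrt n$. Apply Lemma~\ref{lem:llt} with $S=[n]\setminus I$ and $v=nx+\xi_I(x)$. With $N=n-|I|$, the conditional expectation of $\kappa(\Gamma(x))$ is within $Cn^{-(m+1)/2}w(x)$ of
\[
n^{-m/2}\varphi_{(N/n)\Sigma_x}\big(\sqrt n\,x+\xi_I(x)/\sqrt n\big).
\]
The eigenvalues of $(N/n)\Sigma_x$ and $\Sigma$ lie in $[c,C]$. By \eqref{eq:cov}, these matrices differ by at most $Cn^{-1/2}(1+\sqrt n|x|)$. The mean value theorem in the covariance and in the argument therefore gives
\[
\Big|\E\big[\kappa(\Gamma(x))\mid(X_i)_{i\in I}\big]-n^{-m/2}\varphi_\Sigma(\sqrt n\,x)\Big|\leq Cn^{-(m+1)/2}\Lambda_Iw(x).
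\]
Multiply by $|T_\ii(x)|$, take expectations, and sum using \eqref{eq:tuples}. Integrating over $A$ and using \eqref{eq:w}, we obtain
\begin{equation}\label{eq:separate}
\Big|\E\nu(A)-n^{-m/2}\int_A\varphi_\Sigma(\sqrt n\,x)\,\E\det D\Gamma(x)\,dx\Big|\leq Cn^{-1/2}.
\end{equation}

\step{Step 2. The mean Jacobian.}
We find a smooth vector field $J$ such that
\begin{equation}\label{eq:J}
\E\det D\Gamma=n^m+\dv J,\qquad|J|\leq Cn^{m-1}.
\end{equation}
The tuple $(0,\ldots,0)$ contributes $n^m$. If a nonzero index occurs exactly once in $\ii$, then $\E T_\ii=0$, because the corresponding row is centered and independent of the other rows.

In each remaining tuple, choose a position $j$ with $i_j\neq0$. Piola's identity gives $T_\ii=\dv J_\ii$, where $J_\ii$ is the $j$th coordinate of $\xi_{i_j}$ times the $j$th row of the cofactor matrix. The index $i_j$ also occurs at another position, so the other $m-1$ positions contain all of $I$. Thus
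\[
|J_\ii|\leq C\ell_{i_j}\prod_{l\neq j}a_{i_l}\leq C\ell_{i_j}n^{m-1-|I|}\prod_{i\in I}a_i.
\]
By \eqref{eq:basic} and (A1), $\E|J_\ii|\leq Cn^{m-1-|I|}$. The sum $J$ of the fields $\E J_\ii$ satisfies \eqref{eq:J}.

\step{Step 3. Integration by parts.}
Insert \eqref{eq:J} into \eqref{eq:separate}. The term $n^m$ gives $\int_{\sqrt nA}\varphi_\Sigma$. By the divergence theorem and \eqref{eq:w}, the other term has absolute value at most
\[
Cn^{m/2-1}\Big(\int_{\partial A}w\,d\mathcal H^{m-1}+\sqrt n\int_{\R^m}w\Big)\leq Cn^{-1/2}.\qedhere
\]
\end{proof}

\subsection{Comparison with the estimator}

Let $d(x)$ be the distance from $x$ to $\partial A$. Let $\pi(x)$ be the nearest point of $\partial A$, which is unique for almost every $x$.

\begin{lemma}\label{lem:layer}
Let $G\colon\partial A\times[0,\infty)\to[0,\infty)$ be measurable and nonincreasing in its second argument, with $\int_0^\infty G(b,t)\,dt\leq1$ for every $b$. Then
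\[
\int_{\R^m}w(x)\,G(\pi(x),nd(x))\,dx\leq Cn^{-(m+1)/2}.
\]
\end{lemma}

\begin{proof}
Monotonicity gives $G(b,t)\leq1/t$. Together with \eqref{eq:w}, this settles the region $d(x)>n^{-1/2}$.

In the other region, write $x=b\pm s\mathbf n(b)$, where $b=\pi(x)$, $s=d(x)$, and $\mathbf n$ is the outer normal. Let $k_j(b)\geq0$ be the principal curvatures. The Jacobian of this parametrization is at most $\prod_j(1+n^{-1/2}k_j(b))$ in absolute value. This product is the area Jacobian of $b\mapsto b'=b+n^{-1/2}\mathbf n(b)$, which parametrizes the boundary of $A'=A+\overline{B_{n^{-1/2}}}$. Also $w(x)\leq Cw(b')$. Integrating first in $s$ bounds the integral by $Cn^{-1}\int_{\partial A'}w\,d\mathcal H^{m-1}$, and \eqref{eq:w} applies to $A'$.
\end{proof}

\begin{proposition}\label{prop:compare}
We have $|\PP(x^*\in A)-\E\nu(A)|\leq Cn^{-1/2}$.
\end{proposition}

\begin{proof}
By \eqref{eq:degree},
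\[
\one_A(x^*)-\nu(A)=\int\big(\one_A(x^*)-\one_A(x)\big)\,\nu(dx).
\]
The integrand vanishes unless $|x^*-x|\geq d(x)$. It is therefore enough to bound the integral of
\[
e(x)\coloneqq\sum_\ii\E\big[\kappa(\Gamma(x))\,|T_\ii(x)|\,\one_{\{|x^*-x|\geq d(x)\}}\big].
\]

\step{Step 1. Elimination of $x^*$.}
Fix $x$ and $\ii$, and put $b=\pi(x)$. Split $[n]\setminus I$ deterministically into sets $S_1,S_2$ whose sizes differ by at most one. Both sizes are at least $n/4$.

Suppose that $D\coloneqq|x^*-x|\geq d(x)$. Then $|x^*-b|+|x-b|\leq3D$, so the definition of $U_{S_j}(b)$ gives
\[
\Omega_{S_j}(x^*)+|\xi_{S_j}(x^*)-\xi_{S_j}(x)|\leq2U_{S_j}(b)+3\varepsilon nD,\qquad j=1,2.
\]
The corresponding expression for $I$ is at most $C\Lambda_I$. We combine these bounds and \eqref{eq:xstar} with
\[
nD\leq|\Gamma(x^*)|+|\Gamma(x)|+|\xi_{[n]}(x^*)-\xi_{[n]}(x)|.
\]
The terms proportional to $nD$ on the right have total coefficient at most $1/4+12K\varepsilon=1/2$, and can be absorbed. Hence there is a constant $c_1>0$ such that at least one of
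\begin{equation}\label{eq:five}
n|x|^2,\qquad|\Gamma(x)|,\qquad\Lambda_I,\qquad U_{S_1}(b),\qquad U_{S_2}(b)
\end{equation}
is at least $t\coloneqq c_1nd(x)$. We bound the indicator in $e(x)$ by the sum of the five corresponding indicators.

\step{Step 2. The first three cases.}
Since $|\xi_I(x)|\leq C\sqrt n$, estimate \eqref{eq:upper} gives
\[
\E\big[\kappa_1(\Gamma(x))\mid(X_i)_{i\in I}\big]\leq Cn^{-m/2}w(x)(1+\sqrt n|x|)^{-4}.
\]
In the first case, $(1+\sqrt n|x|)^{-4}\leq(1+t)^{-2}$. In the second, $\kappa(\Gamma(x))\leq2(1+t)^{-2}\kappa_1(\Gamma(x))$. The third indicator depends only on $(X_i)_{i\in I}$. By \eqref{eq:tuples}, these cases contribute at most
\[
Cn^{m/2}w(x)\big((1+t)^{-2}+\tau(t)\big)
\]
to $e(x)$.

\step{Step 3. The last two cases.}
Let $S$ be one of $S_1,S_2$, and apply \eqref{eq:upper} to the other. The inequality $1+|z|\leq(1+|z+z'|)(1+|z'|)$ gives
\[
\E\big[\kappa(\Gamma(x))\mid(X_i)_{i\in I\cup S}\big]\leq Cn^{-m/2}w(x)W_S(x).
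\]
The pair $(W_S(x),U_S(b))$ is independent of $T_\ii(x)$. On the event $\{t\leq U_S(b)\leq\sqrt n\}$,
\[
|\xi_S(x)-\xi_S(b)|\leq U_S(b)+\varepsilon nd(x)\leq C\sqrt n,
\]
so $W_S(x)\leq CW_S(b)$. On $\{U_S(b)>\sqrt n\}$ we use Lemma~\ref{lem:U} and Markov's inequality. This yields
\[
\E\big[W_S(x)\one_{\{U_S(b)\geq t\}}\big]\leq C\,\E\big[W_S(b)\one_{\{U_S(b)\geq t\}}\big]+Cn^{-1/2}.
\]

\step{Step 4. Integration over $x$.}
The last expectation depends on $S$ only through $|S|$. As $\ii$ varies, $|S|$ takes at most $m+2$ values $N$. Summing over those values, define
\[
G(b,t)=(1+t)^{-2}+\tau(t)+\sum_N\E\big[W_{[N]}(b)\one_{\{U_{[N]}(b)\geq t\}}\big].
\]
This function is nonincreasing in $t$, and $\int_0^\infty G(b,t)\,dt\leq C$ by Lemma~\ref{lem:U}. Steps~2 and~3 and \eqref{eq:tuples} give
\[
e(x)\leq Cn^{m/2}w(x)\big(n^{-1/2}+G(\pi(x),c_1nd(x))\big).
\]
Now \eqref{eq:w} and Lemma~\ref{lem:layer} show that $\int e\leq Cn^{-1/2}$.
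\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Z}]
Lemma~\ref{lem:xstar} and Propositions~\ref{prop:mean} and~\ref{prop:compare} give
\[
\Big|\PP(x_n\in A)-\int_{\sqrt nA}\varphi_\Sigma\Big|\leq Cn^{-1/2}+\PP(E_n^c)
\]
for every smooth convex body $A$. For a nonempty compact convex set $A$, there are smooth convex bodies $A_j$ with $A\subset A_j\subset A+B_{1/j}$, so the inequality extends to $A$. A Borel convex set can be approximated from inside, for both measures at once, by compact sets and hence by their convex hulls. The inequality thus holds for all Borel convex sets, which is \eqref{eq:main}.
\end{proof}

\section{Examples}\label{sec:examples}

The first example has a convex loss and unbounded scores. The next two have semiconcave losses, for which $f_n$ may have several local minima. The last returns to Lipschitz scores. Constants in this section may depend on the distribution.

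\subsection{Regression quantiles}

\begin{example}
Let $X=(Z,Y)\in\R^m\times\R$ with $\E|Z|^3<\infty$. Suppose that $Y$ has a conditional density $p(\cdot\mid Z)$ that is bounded and Lipschitz, uniformly in $Z$. Fix $\alpha\in(0,1)$, let $\beta$ satisfy $\E[Z(\one_{\{Y\leq\langle Z,\beta\rangle\}}-\alpha)]=0$, and suppose that
\[
H=\E\big[p(\langle Z,\beta\rangle\mid Z)ZZ^{\mathsf T}\big]
\]
is nonsingular. Put $\Sigma=\E[(\one_{\{Y\leq\langle Z,\beta\rangle\}}-\alpha)^2ZZ^{\mathsf T}]$. Then every measurable sample regression quantile $\hat\beta_n$ of level $\alpha$ satisfies
\[
\Delta\big(\sqrt n(\hat\beta_n-\beta),H^{-1}\Sigma H^{-1}\big)\leq Cn^{-1/2}.
\]
The covariates may be discrete, and the linear model may be misspecified.
\end{example}

\begin{proof}
The loss is $u(\alpha-\one_{\{u<0\}})$ at $u=Y-\langle Z,\beta+x\rangle$. Take $\mathcal G=\sigma(Z)$, $L=1+|Z|$, and $M=\|p\|_\infty|Z|^2$. The conditional mean of $\rho_X(x)-\rho_X(0)$ has Hessian $p(\langle Z,\beta+x\rangle\mid Z)ZZ^{\mathsf T}$. This gives (A3), and also $|\nabla f(x)-Hx|\leq C|x|^2\E|Z|^3$. The matrix $\Sigma$ is nonsingular because it dominates $\min\{\alpha,1-\alpha\}^2\E[ZZ^{\mathsf T}]$. Theorem~\ref{thm:M}(ii) applies.
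\end{proof}

\subsection{The rate in Pollard's theorem for $k$-means}

\begin{example}
Let $X$ have a compactly supported Lipschitz density $p$ on $\R^d$. Suppose that the optimal $k$-tuple of centers $\mu=(\mu_1,\ldots,\mu_k)$ is unique up to order, and put
\[
\rho_q(x)=\frac12\min_j|q-\mu_j-x_j|^2,\qquad x\in\R^{kd}.
\]
Then $H=\nabla^2f(0)$ exists. Assume, as in~\cite{Pollard}, that it is nonsingular. Let $\hat\mu_n$ be a measurable empirically optimal tuple, ordered so as to be closest to $\mu$. With $\Sigma=\Cov(\nabla\rho_X(0))$,
\[
\Delta\big(\sqrt n(\hat\mu_n-\mu),H^{-1}\Sigma H^{-1}\big)\leq Cn^{-1/2}.
\]
\end{example}

\begin{proof}
Let $Q$ be the support of $p$ and let $\mathcal G$ be trivial. The function $\psi_q^-=|x|^2/2-\rho_q$ is a maximum of convex functions, so (A2) holds with $\psi_q^+=|x|^2/2$ and constant $L$.

Optimal centers are distinct, and their cells have positive probability. Let $\chi_{jl}^x$ be the indicator of the half-space of points closer to $\mu_j+x_j$ than to $\mu_l+x_l$. For small $x$,
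\[
\nabla_{x_j}f(x)=\int(\mu_j+x_j-q)\prod_{l\neq j}\chi_{jl}^x(q)\,p(q)\,dq.
\]
The bounding hyperplanes depend smoothly on $x$. Hence $\nabla f$ is Lipschitz near $0$, and (A3) holds with constant $M$.

For (A4), expand the product in the differences $\chi_{jl}^x-\chi_{jl}^0$. On a bounded set, each difference is supported in a slab of width $O(|x|)$. For fixed $j$ the hyperplanes at $x=0$ are distinct, so two such slabs meet in volume $O(|x|^2)$. Terms with two or more differences are thus $O(|x|^2)$. The term with no difference is affine in $x$.

In a term with one difference, replace the other factors by their values at $x=0$ and at the projection of $q$ onto the corresponding hyperplane. The error is $O(|x|^2)$, by the Lipschitz property of $p$ and the same bound on intersections. What remains is the integral over this hyperplane of a fixed bounded, compactly supported function times the signed displacement of the hyperplane. That displacement is linear in $x$ up to $O(|x|^2)$. Since $\nabla f(0)=0$, we obtain $\nabla f(x)=Hx+O(|x|^2)$. The matrix $\Sigma$ is block diagonal, and each block is positive definite because its cell has positive probability and $X$ has a density.

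For $n\geq k$, the empirical centers lie almost surely in the convex hull of $Q$. Lemma~\ref{lem:ulln} and uniqueness give $\PP(|\hat\mu_n-\mu|\geq r_0)\leq C/n$. Theorem~\ref{thm:M}(i) finishes the proof.
\end{proof}

\subsection{Fr\'echet means on compact manifolds}

\begin{example}
Let $X$ take values in a compact connected Riemannian manifold without boundary and have a unique Fr\'echet mean $\mu$. Suppose that $p\mapsto\frac12\E\,d(p,X)^2$ is $C^{2,1}$ near $\mu$, and that its Hessian $H$ at $\mu$ and $\Sigma=\Cov(\log_\mu X)$ are nonsingular. Let $x_n$ be the normal coordinates at $\mu$ of a measurable sample Fr\'echet mean, with $x_n=0$ outside a fixed normal ball. Then
\[
\Delta(\sqrt n\,x_n,H^{-1}\Sigma H^{-1})\leq Cn^{-1/2}.
\]
The support of $X$ may meet the cut locus of $\mu$.
\end{example}

\begin{proof}
By~\cite[Section~6]{Nak}, the losses $\frac12d(\exp_\mu x,q)^2$ are semiconcave and Lipschitz on a fixed ball, with constants independent of $q$, and their gradients at $0$ equal $-\log_\mu X$ almost surely. Remark~\ref{rem:assumptions}(ii) gives (A1)--(A4). Lemma~\ref{lem:ulln}, applied on the manifold, shows that the sample mean lies in any fixed neighborhood of $\mu$ with probability $1-O(1/n)$. Now use Theorem~\ref{thm:M}(i).
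\end{proof}

\subsection{Lipschitz scores with three moments}

\begin{example}
Let $\Theta\subset\R^m$ be a compact neighborhood of $0$. Suppose that $g_q$ is $\lambda(q)$-Lipschitz on $\Theta$, that $\E[|g_X(0)|^3+\lambda(X)^3]<\infty$, that \textup{(Z2)} holds, and that $0$ is the only zero of $h$ in $\Theta$. Then every measurable root $x_n\in\Theta$ of $\sum_ig_{X_i}$ satisfies $\Delta(\sqrt n\,x_n,V)\leq Cn^{-1/2}$.
\end{example}

\begin{proof}
Let $\mathcal G$ be the full Borel $\sigma$-algebra, $L(q)=1+|g_q(0)|+(1+\operatorname{diam}\Theta)\lambda(q)$, and $M=2\lambda$. Then (A1) and (Z1) hold. Since $|h|$ is bounded away from zero on $\Theta\setminus B_{r_0}$, Lemma~\ref{lem:ulln} gives $\PP(|x_n|\geq r_0)\leq C/n$. The claim follows from Theorem~\ref{thm:Z}.
\end{proof}

\section*{Statement on AI use}
This manuscript, including its proofs, was written by an AI language model.

\end{document}
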